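\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mfX}{\mathfrak{X}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mr}{\mathrm}
\newcommand{\Op}{\mathfrak{Op}^{\mathrm{Zzz...}}}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}

\begin{document}

\title{Duality for dormant opers via central operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
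We give a short, local proof of Wakabayashi's duality between dormant $\mfsl_n$-opers and dormant $\mfsl_{(p-n)}$-opers on a pointed stable curve over an arbitrary base of characteristic $p>0$. Two opers are dual exactly when they have local scalar equations $L$ and $M$ such that $M^*L$ is central. The rule for the radii and the uniqueness of the dormant $\mfsl_{(p-1)}$-oper follow from this description.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper derives the duality for dormant opers in characteristic $p>0$ from a single relation between differential operators:
\[
\fbox{\textit{two opers are dormant and dual}}
\ \ \Longleftrightarrow\ \
\fbox{\textit{$M^*L$ is central}}
\]
Here $L$ and $M$ are suitable local equations of the two opers, of orders $n$ and $p-n$, and $M^*$ is the formal adjoint of $M$.

\subsection*{0.1}
An $\mfsl_n$-oper is a flat $\mr{PGL}_n$-bundle on a curve, with a flag, that comes locally from a scalar differential equation of order $n$. It is \emph{dormant} if its $p$-curvature is zero. Such objects were studied by S. Mochizuki for $n=2$ (cf.~\cite{Mzk}), by K. Joshi and C. Pauly in higher rank (cf.~\cite{JP}), and by Y. Wakabayashi on families of pointed stable curves (cf.~\cite{W2}). Y. Hoshi showed that a smooth projective curve of genus at least $2$ has just one dormant oper of rank $p-1$ (cf.~\cite{Hos}). Wakabayashi obtained this as the extreme case of a duality between the ranks $n$ and $p-n$ (cf.~\cite{W1}). He later extended the duality to higher level on smooth pointed curves (cf.~\cite{W3}) and to the types B and C (cf.~\cite{W4}).

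\subsection*{0.2}
Let $k$ be a field of characteristic $p$, let $S$ be a $k$-scheme, and let $\mfX_{/S}=(X\to S,\{\sigma_i\}_{i=1}^r)$ be a pointed stable curve of type $(g,r)$. For $0<n<p$, let $\mfc_n$ be the adjoint quotient of $\mfsl_n\cong\mathfrak{pgl}_n$. A subset $A\subseteq\mbF_p$ with $n$ elements, viewed as the set of eigenvalues of a diagonal matrix, gives a point $\rho_A\in\mfc_n(\mbF_p)$. Two subsets give the same point exactly when they are translates of each other. As in \cite[\S\,6.1]{W1}, the set of these points is denoted by $\mfc_n(\mbF_p)^\circledast$, and
\[
A^\bigstar:=\{-a\mid a\in\mbF_p\setminus A\},\qquad
\rho_A^\bigstar:=\rho_{A^\bigstar}\in\mfc_{(p-n)}(\mbF_p)^\circledast .
\]
We apply $\bigstar$ to $r$-tuples $\vec\rho$ entry by entry. Let $\Op_{\mfsl_n,\mfX_{/S}}$ be the moduli stack of dormant $\mfsl_n$-opers on $\mfX_{/S}$, and $\Op_{\mfsl_n,\vec\rho,\mfX_{/S}}$ the substack of those of radii $\vec\rho$. We prove the following two results, which are Theorems A and B of \cite{W1}.

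\begin{intthm}\label{A}
Let $1<n<p-1$.
\begin{itemize}
\item[(i)] There are canonical $S$-isomorphisms
\[
\Theta_n:\Op_{\mfsl_n,\mfX_{/S}}\isom\Op_{\mfsl_{(p-n)},\mfX_{/S}},
\]
and $\Theta_{p-n}\circ\Theta_n=\mr{id}$.
\item[(ii)] For every $\vec\rho\in(\mfc_n(\mbF_p)^\circledast)^{\times r}$, the maps $\Theta_n$ and $\Theta_{p-n}$ restrict to mutually inverse isomorphisms
\[
\Op_{\mfsl_n,\vec\rho,\mfX_{/S}}\ \cong\ \Op_{\mfsl_{(p-n)},\vec\rho^{\,\bigstar},\mfX_{/S}}.
\]
\end{itemize}
\end{intthm}

\begin{intthm}\label{B}
The projection $\Op_{\mfsl_{(p-1)},\mfX_{/S}}\to S$ is an isomorphism.
\end{intthm}

The map $\Theta_n$ is computed by one division with remainder (cf.~\eqref{recipe}). It coincides with the map of \cite{W1} (cf.~Remark~\ref{same}).

\subsection*{0.3}
The proof in \cite{W1} chooses a ``determinant data'' and lifts each dormant $\mfsl_n$-oper to a global vector bundle with zero $p$-curvature, by a comparison theorem from \cite{W2}. This bundle is a quotient of an oper of rank $p$. A degree count shows that the kernel is an oper, and a duality for the oper of rank $p$ shows that the construction is involutive. Finally, the result is shown to be independent of the determinant data. The treatments in \cite{W3} and \cite{W4} also pass through dormant $\mr{GL}_n$-opers. The one closest to ours is \cite{W4}, where scalar operators are used as well. It fixes a dormant determinant data (called there an $n$-theta characteristic) and reaches $\mfsl_n$-opers through the comparison theorem.

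Our ingredients are known. The passage between opers and scalar operators goes back to Drinfeld and Sokolov (cf.~\cite{DS}; \cite[\S\,2]{BD}). The center of the ring of differential operators, and the fact that an operator has zero $p$-curvature if and only if it divides $(d/dx)^p$, are classical (cf.~\cite{vdP}, \cite{BCR}). Nor do we claim the idea of taking the complementary factor, which is Wakabayashi's kernel written in coordinates.

The simplification comes from leaving the equation $L$ unnormalized and letting it divide \emph{any} central operator of order $p$ with invertible leading coefficient. The resulting relation is unaffected by the ambiguity in $L$, so it is defined on $\mfsl_n$-opers themselves. Determinant data, global lifts and the comparison theorem are therefore not needed. Division with remainder replaces the degree count, and involutivity becomes the identity $(M^*L)^*=L^*M$. We use no result of \cite{W1,W2,W3,W4}; the facts about opers that we need are proved below from the definition.

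\section{Preliminaries}

We keep $k$, $S$ and $\mfX_{/S}$ as in \S\,0.2. The word ``locally'' refers to the Zariski topology of $X$.

\subsection{}\label{curve}
Write $\mcO:=\mcO_X$, and let $\mcT$ be the line bundle of logarithmic derivations of $\mfX_{/S}$, i.e., the dual of $\omega_{X/S}(\sum_i\sigma_i)$. For a section $\partial$ of $\mcT$, the $p$-th symbolic power $\partial^{(p)}$ is a section of $\mcT$ that acts on $\mcO$ as the $p$-th iterate of $\partial$ (cf.~\cite[Proposition 1.2.1]{Og}).

Let $X^\circ\subseteq X$ be the complement of the nodes and the marked points. It is smooth over $S$, and $\mcT|_{X^\circ}$ is its usual relative tangent sheaf. \emph{A local function on $X$ that vanishes on $X^\circ$ is zero.} Indeed, the marked points are Cartier divisors, and in the \'etale local model $R[x,y]/(xy-s)$ the nodes lie on the zero locus of the non-zero-divisor $x+y$. In particular, $\mcT$ acts faithfully on $\mcO$.

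\subsection{}\label{ops}
Let $\mcD$ be the sheaf of logarithmic crystalline differential operators on $\mfX_{/S}$. Left $\mcD$-modules are the same as $\mcO$-modules with a logarithmic connection relative to $S$. From now on, $\partial$ denotes a local generator of $\mcT$, so that locally
\[
\mcD=\bigoplus_{j\ge0}\mcO\,\partial^j,\qquad \partial f=f\partial+\partial(f)\quad(f\in\mcO).
\]
Let $\mcR_n\subseteq\mcD$ be the sheaf of operators $\sum_{j\le n}f_j\partial^j$ with $f_n$ a unit. It does not depend on $\partial$. We use three elementary operations.

\smallskip
\emph{Division.} If $L\in\mcR_n$, then every $P\in\mcD$ is uniquely of the form $NL+R$ with $R$ of order $<n$. If $P\in\mcR_{m+n}$ with $m\geq 0$, then $N\in\mcR_m$.

\smallskip
\emph{Twists.} For $a\in\mcO$, let $\tau_a$ be the ring automorphism of $\mcD$ that fixes $\mcO$ and sends $\partial$ to $\partial+a$. Conjugation by a unit $u\in\mcO^\times$ is a twist, namely $u^{-1}Pu=\tau_{\partial(u)/u}(P)$.

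\smallskip
\emph{Adjoints.} Let $P\mapsto P^*$ be the anti-involution of $\mcD$ that fixes $\mcO$ and sends $\partial$ to $-\partial$. Then $\tau_a(P)^*=\tau_{-a}(P^*)$, and the adjoint attached to another generator $u\partial$ is $P\mapsto uP^*u^{-1}$.

\smallskip
Each of these identities is checked on $\mcO$ and on a generator of $\mcT$. Twists and adjoints preserve each $\mcR_n$, and they preserve the center of $\mcD$.

\subsection{}
Put
\[
\psi:=\partial^p-\partial^{(p)}\in\mcR_p .
\]
The action of $\psi$ on a $\mcD$-module is, by definition, the $p$-curvature evaluated at $\partial$.

\begin{lemma}\label{center}
The operator $\psi$ is central. Every central $Z\in\mcR_p$ has the form $u(\psi-c)$ with $u\in\mcO^\times$ and $c\in\mcO$.
\end{lemma}

\begin{proof}
Since $\mr{ad}(\partial^p)=\mr{ad}(\partial)^p$, the operator $\psi$ commutes with functions. The commutator $[\psi,\partial]=[\partial,\partial^{(p)}]$ lies in $\mcT$ and acts as zero on $\mcO$, so it vanishes. Thus $\psi$ is central.

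Let $u$ be the leading coefficient of $Z$. Then $R:=Z-u\psi$ commutes with functions, and $R=\sum_{i\le j}f_i\partial^i$ with $j<p$. Suppose that $j>0$, and let $x$ be a local coordinate on $X^\circ$. The coefficient of $\partial^{j-1}$ in $[R,x]=0$ is $j\,\partial(x)f_j$, and $j\,\partial(x)$ is a unit. Hence $f_j$ vanishes on $X^\circ$, so $f_j=0$. By descending induction, $R\in\mcO$.
\end{proof}

\section{Opers and their scalar equations}

This section recalls the definition of a dormant $\mfsl_n$-oper and translates it into the ring $\mcD$. Let $0<n<p$.

\subsection{}
Let $B\subseteq\mr{PGL}_n$ be the upper triangular Borel subgroup. We identify it with the group of invertible upper triangular matrices whose first diagonal entry is $1$. It is an iterated extension of copies of $\mathbb{G}_m$ and $\mathbb{G}_a$, so $B$-torsors are locally trivial. The following is the usual definition (cf.~\cite{BD}, \cite{W2}), written in local trivializations.

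\begin{defi}\label{oper}
\leavevmode
\begin{itemize}
\item[(i)] An \emph{$\mfsl_n$-oper} on an open subset of $X$ is a $B$-torsor together with a logarithmic connection, relative to $S$, on the induced $\mr{PGL}_n$-torsor, subject to the following condition. In a local trivialization of the $B$-torsor, write the connection along $\partial$ as $\partial+Q$, where the $n\times n$ matrix $Q$ is defined up to adding a scalar matrix. Then the entries $Q_{j+1,j}$ are units, and $Q_{ij}=0$ for $i>j+1$.
\item[(ii)] The oper is \emph{dormant} if its $p$-curvature vanishes in $\mathfrak{pgl}_n$, i.e., if $\psi$ acts on each $(\mcO^n,\partial+Q)$ as multiplication by a function.
\item[(iii)] Let $x$ be a local equation of $\sigma_i$, and take $\partial=x\,d/dx$. The \emph{radius} of the oper at $\sigma_i$ is the point of $\mfc_n(S)$ given locally by the image of the residue $\sigma_i^*Q$.
\end{itemize}
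\end{defi}

For $n=1$ there is exactly one oper, and it is dormant.

The coefficients of the characteristic polynomial of a traceless matrix are coordinates on $\mfc_n$. As $n$ is invertible, we may thus regard $\mfc_n(S)$ as the set of monic polynomials of degree $n$ in $\Gamma(S,\mcO_S)[t]$ modulo the substitutions $t\mapsto t+b$, where $b\in\Gamma(S,\mcO_S)$. The radius is then the class of $\det(t-\sigma_i^*Q)$, and $\rho_A$ is the class of
\[
\phi_A(t):=\prod_{a\in A}(t-a).
\]

\subsection{}
Let $L\in\mcR_n$. The $\mcD$-module $\mcF_L:=\mcD/\mcD L$ has the $\mcO$-basis $1,\partial,\dots,\partial^{n-1}$, and the order of operators defines a complete flag on it. In this basis $Q$ is a companion matrix. Hence the projectivization of $\mcF_L$ is an $\mfsl_n$-oper. We denote its isomorphism class by $[L]$.

\begin{prop}\label{dict}
\leavevmode
\begin{itemize}
\item[(i)] Every $\mfsl_n$-oper is locally of the form $[L]$ with $L$ monic.
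\item[(ii)] An $\mfsl_n$-oper has no nontrivial automorphisms. Consequently, the isomorphism classes of $\mfsl_n$-opers form a sheaf on $X$.
\item[(iii)] We have $[L]=[L']$ if and only if locally $L'=u\,\tau_a(L)$ with $u\in\mcO^\times$ and $a\in\mcO$. In particular, $[uLv]=[L]$ for all $u,v\in\mcO^\times$.
\end{itemize}
\end{prop}

\begin{proof}
Let $e$ be the first basis vector of the $\mcD$-module $(\mcO^n,\partial+Q)$. By the shape of $Q$, the vectors $e,\partial\cdot e,\dots,\partial^{n-1}\cdot e$ are the columns of an invertible upper triangular matrix. Expanding $\partial^n\cdot e$ in this basis gives a monic $L\in\mcR_n$ with $L\cdot e=0$. Then $P\mapsto P\cdot e$ identifies $\mcF_L$ with $(\mcO^n,\partial+Q)$ and respects the flags. This proves (i).

An isomorphism between the opers attached to $L$ and $L'$ is, locally, an $\mcO$-linear flag-preserving isomorphism $\gamma:\mcF_L\to\mcF_{L'}$ such that $\gamma(1)=1$ and $\gamma\circ\partial=(\partial+a)\circ\gamma$ for some $a\in\mcO$. These conditions give
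\begin{equation}\label{gauge}
\gamma(P\cdot1)=\tau_a(P)\cdot1\qquad(P\in\mcD).
\end{equation}
Taking $P=L$, we find that $\tau_a(L)\in\mcD L'$. By division, $L'=u\,\tau_a(L)$ for a unit $u$.

Suppose that $L'=L$ is monic. The coefficients of $\partial^n$ and $\partial^{n-1}$ show that $u=1$ and $na=0$. So $a=0$ and $\gamma=\mr{id}$. Thus isomorphisms between opers are unique; local ones therefore glue and automatically satisfy the cocycle condition. This proves (ii).

Finally, if $L'=u\,\tau_a(L)$, then \eqref{gauge} defines an isomorphism $\gamma$ of the above kind. This completes (iii), whose last assertion holds because $uLv=uv\cdot(v^{-1}Lv)$.
\end{proof}

In view of (ii), we no longer distinguish an oper from its isomorphism class, and the moduli stacks of \S\,0.2 are set-valued functors on $S$-schemes.

\begin{prop}\label{dorm}
For $L\in\mcR_n$, the following are equivalent:
\begin{itemize}
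\item[(a)] $[L]$ is dormant;
\item[(b)] $\psi=NL+c$ for some $N\in\mcR_{p-n}$ and some $c\in\mcO$ with $\partial(c)=0$;
\item[(c)] $NL$ is central for some $N\in\mcR_{p-n}$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $\psi$ acts on $\mcF_L$ as a function $c$. Then $\partial(c)=0$, because $\psi$ commutes with $\partial$. Also $\psi-c$ kills $1\in\mcF_L$, so it lies in $\mcD L$. Thus (a) implies (b). In (b) the operator $NL=\psi-c$ is central, which gives (c). If $NL$ is central, then it kills all of $\mcF_L$, since it kills the generator $1$. By Lemma~\ref{center} we have $NL=u(\psi-c)$, so $\psi$ acts as $c$. Thus (c) implies (a).
\end{proof}

\section{Duality for dormant $\mfsl_n$-opers}

We now define the duality as a symmetric relation, show that it is a bijection, and compute its effect on radii. We still assume that $0<n<p$.

\subsection{}
Let $\mcE$ be an $\mfsl_n$-oper and $\mcE'$ an $\mfsl_{(p-n)}$-oper on the same open subset of $X$.

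\begin{defi}\label{dual}
We call $\mcE'$ a \emph{complement} of $\mcE$ if locally there are $L\in\mcR_n$ and $M\in\mcR_{p-n}$ such that
\[
\mcE=[L],\qquad \mcE'=[M],\qquad M^*L\ \text{ is central}.
\]
\end{defi}

This does not depend on the generator $\partial$ used to form the adjoint: replacing $\partial$ by $u\partial$ and $M$ by $uMu^{-1}$ changes neither $M^*$ nor $[M]$. The relation is \emph{symmetric}, since $L^*M=(M^*L)^*$.

\begin{prop}\label{main}
An $\mfsl_n$-oper has at most one complement, and it has one if and only if it is dormant.
\end{prop}

\begin{proof}
Uniqueness is a local question, by Proposition~\ref{dict}\,(ii). Suppose that $M_1^*L_1$ and $M_2^*L_2$ are central and that $[L_1]=[L_2]$, say $L_2=u\,\tau_a(L_1)$. Replace $(L_1,M_1)$ by
\[
\bigl(u\,\tau_a(L_1),\ u^{-1}\tau_{-a}(M_1)\bigr).
\]
This changes neither oper, and it turns $M_1^*L_1$ into the central operator $\tau_a(M_1^*L_1)$. So we may assume that $L_1=L_2=:L$. By Lemma~\ref{center}, there are units $u_i$ and functions $c_i$ with
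\[
\psi=(u_i^{-1}M_i^*)\,L+c_i\qquad(i=1,2).
\]
As $n>0$, both equalities express the division of $\psi$ by $L$, so the two quotients agree. Taking adjoints gives $M_1u_1^{-1}=M_2u_2^{-1}$, whence $[M_1]=[M_2]$.

By Proposition~\ref{dorm} with $N=M^*$, an oper is dormant if and only if it has complements locally. By uniqueness, local complements agree on overlaps, so they glue.
\end{proof}

Write $\mcE^\bigstar$ for the complement of a dormant oper $\mcE$. By symmetry, $\mcE$ is a complement of $\mcE^\bigstar$. Hence Proposition~\ref{main}, applied in rank $p-n$, shows that
\begin{equation}\label{invol}
\mcE^\bigstar\ \text{is dormant}\qquad\text{and}\qquad(\mcE^\bigstar)^\bigstar=\mcE .
\end{equation}
For any local equation $L$ of $\mcE$, Proposition~\ref{dorm}\,(b) gives the formula
\begin{equation}\label{recipe}
[L]^\bigstar=[N^*],\qquad\text{where }\ \psi=NL+c,\quad c\in\mcO .
\end{equation}

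\subsection{}
The radii are found by restricting \eqref{recipe} to a marked point.

\begin{prop}\label{radii}
If a dormant $\mfsl_n$-oper $\mcE$ on $X$ has radius $\rho_A$ at $\sigma_i$, then $\mcE^\bigstar$ has radius $\rho_{A^\bigstar}$ at $\sigma_i$.
\end{prop}

\begin{proof}
We may work near a point of $\sigma_i$, with $\partial=x\,d/dx$ as in Definition~\ref{oper}\,(iii). Both $\partial$ and $\partial^{(p)}$ send the coordinate $x$ to $x$, so $\psi=\partial^p-\partial$. Since $\partial(\mcO)\subseteq x\mcO$, the indicial polynomial
\[
P=\sum_jf_j\partial^j\ \longmapsto\ \overline P(t):=\sum_j\sigma_i^*(f_j)\,t^j\in\mcO_S[t]
\]
defines a ring homomorphism. It satisfies $\overline{P^*}(t)=\overline P(-t)$, and $\overline{\tau_b(P)}(t)=\overline P(t+b)$ for $b\in\mcO_S$. If $P$ is monic, then the residue of $\mcF_P$ is the companion matrix of $\overline P$, so the radius of $[P]$ is the class of $\overline P$.

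After a twist, we may therefore write $\mcE=[L]$ with $L$ monic and $\overline L=\phi_A$. The equality $\psi=NL+c$ becomes
\[
t^p-t=\overline N(t)\,\phi_A(t)+\sigma_i^*(c).
\]
But $t^p-t=\phi_{\mbF_p\setminus A}\cdot\phi_A$, so $\overline N=\phi_{\mbF_p\setminus A}$ by the uniqueness of division by a monic polynomial. Hence the monic equation $(-1)^{p-n}N^*$ of $\mcE^\bigstar$ has indicial polynomial $(-1)^{p-n}\phi_{\mbF_p\setminus A}(-t)=\phi_{A^\bigstar}(t)$.
\end{proof}

\subsection{}
It remains to let the base vary.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
All of the above applies to the curve $X\times_ST$ over an arbitrary $S$-scheme $T$. The operator $\psi$, products, adjoints and the assignment $L\mapsto[L]$ commute with base change. By \eqref{recipe}, so does $\mcE\mapsto\mcE^\bigstar$. For each $0<n<p$ we thus obtain a morphism
\[
\Theta_n:\Op_{\mfsl_n,\mfX_{/S}}\longrightarrow\Op_{\mfsl_{(p-n)},\mfX_{/S}},\qquad\mcE\longmapsto\mcE^\bigstar,
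\]
over $S$. It is canonical, since Definition~\ref{dual} depends on no choice. By \eqref{invol}, $\Theta_{p-n}$ is its inverse. This proves Theorem~\ref{A}\,(i). Part (ii) follows from Proposition~\ref{radii}, applied in the ranks $n$ and $p-n$, and from $(A^\bigstar)^\bigstar=A$. For $n=1$ the source of $\Theta_n$ is $S$, which proves Theorem~\ref{B}.
\end{proof}

The two remarks below are not needed for the proof.

\begin{rema}
Write $\partial^{(p)}=h\partial$. Then $\psi=(\partial^{p-1}-h)\,\partial$, and the first factor is self-adjoint. So the unique dormant $\mfsl_{(p-1)}$-oper is $[\partial^{p-1}-h]$ for every local generator $\partial$ of $\mcT$, including at the nodes and the marked points.
\end{rema}

\begin{rema}\label{same}
The map $\Theta_n$ is the one constructed in \cite[\S\S\,4.1, 4.2, 6.2]{W1}. That construction starts from a dormant $\mr{GL}_n$-oper, which is locally $\mcF_L$ with $L$ monic and $\psi=NL$. It returns the dual of the kernel of $\mcD/\mcD\psi\to\mcF_L$, with the induced flag. Right multiplication by $L$ identifies $\mcF_N$ with this kernel and respects the flags.

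Write $N=\sum_{j=0}^mb_j\partial^j$, where $m=p-n$ and $b_m=1$. Let $\epsilon_0,\dots,\epsilon_{m-1}$ be the basis of $\mcF_N^\vee$ dual to $1,\dots,\partial^{m-1}$, and put $\epsilon_{-1}:=0$. The dual connection is given by
\[
\epsilon_{j-1}=-\partial\cdot\epsilon_j+b_j\,\epsilon_{m-1}\qquad(0\le j<m).
\]
Successive substitution yields $N^*\cdot\epsilon_{m-1}=0$. Since $\epsilon_{m-1}$ spans the line in the dual flag, we get $\mcF_N^\vee\cong\mcF_{N^*}$ as $\mcD$-modules with flags (cf.~\cite[\S\,2.2]{BD}). The projectivization is $[N^*]$, as in \eqref{recipe}.
\end{rema}

\end{document}
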